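\documentclass[12pt]{article}
\usepackage[a4paper,left=2.5cm,right=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\IP}{\mathbb P}
\newcommand{\e}{\varepsilon}
\newcommand{\Cr}{\mathrm{Cr}}
\newcommand{\one}{\mathbf 1}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Failure of conformal invariance for inhomogeneous Voronoi percolation in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Benjamini and Schramm proved that, in dimensions two and three, crossing probabilities in Voronoi percolation are asymptotically unaffected by a conformal change of the metric. Their theorem allows any percolation parameter and any intensity measure comparable to the volume. We show that it is false in every dimension $d\ge6$. For every parameter below the critical value of the homogeneous model, we find a density, bounded above and below and smooth outside a segment, for which the crossing probabilities of two conformal metrics tend to zero and to one along a sequence of intensities. The proof isolates a bias of order $\lambda^{-2/d}$ in the Delaunay graph of $d+2$ nearly cospherical points and amplifies it by a contact network encoded in the density.

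\medskip
\noindent{\bf Keywords}. Voronoi percolation, conformal invariance, Delaunay graph, crossing probability, contact network\\
{\bf MSC 2020}. Primary: 60K35; Secondary: 60D05.
\end{abstract}

\section{Introduction and main results}

Let $g$ be a complete Riemannian metric on $\R^d$ and let $f$ be a measurable function bounded between two positive constants. Take a Poisson process with intensity measure $\lambda f(x)\,dx$, and declare its points open independently with probability $p$. The Voronoi cell of a point consists of all locations to which it is nearest with respect to $g$. Let $S_1$ and $S_2$ be the open Euclidean balls of radius $\frac12$ around $-e_1$ and $e_1$. We write $\Cr(g)$ for the event that some sequence of open points in the ball $B(0,2)$, with consecutive cells intersecting, starts in $S_1$ and ends in $S_2$. Our concern is how its probability $\IP_{\lambda f}(\Cr(g))$ depends on $g$ as $\lambda\to\infty$. The law of the points is kept fixed when the metric changes.

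Most work on this model treats the Euclidean metric $g_0$ and constant $f$. Unbounded open clusters then appear at a critical parameter $p_c(d)\in(0,1)$. In the plane, Bollob\'as and Riordan \cite{BR} showed that $p_c(2)=\frac12$, and Tassion \cite{Ta} bounded the critical crossing probabilities. Estimates for $p_c(d)$ in high dimensions were given by Balister, Bollob\'as and Quas \cite{BBQ}. Duminil-Copin, Raoufi and Tassion \cite{DRT} proved that, at unit intensity and for all $d\ge2$ and $p<p_c(d)$, there is $c>0$ with
\begin{equation}\label{eq:DRT}
\IP\big(\text{open cells connect $0$ to }\partial B(0,n)\big)\le e^{-cn},\qquad n\ge1.
\end{equation}

General metrics and densities were studied by Benjamini and Schramm \cite{BS}. Their conformal invariance theorem, stated for Riemannian manifolds, gives in our setting
\begin{equation}\label{eq:BS}
\lim_{\lambda\to\infty}\big|\IP_{\lambda f}(\Cr(e^{2u}g_0))-\IP_{\lambda f}(\Cr(g_0))\big|=0,\qquad d=2,3,
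\end{equation}
for every smooth compactly supported $u$, every $p\in(0,1)$ and every $f$ as above. The dimension enters their proof through a count. A conformal change alters the adjacency of cells in about $\lambda^{1-2/d}$ places, and this is small compared with $\sqrt\lambda$ only for $d<4$. To our knowledge, it has remained open whether the theorem itself needs a restriction on the dimension. We show that it does.

From now on, $u$ is a fixed smooth compactly supported function with $u(x)=x_1$ on $B(0,3)$, and $g=e^{2u}g_0$.

\begin{theorem}\label{thm:main}
Let $d\ge6$ and $0<p<p_c(d)$. There is a bounded function $f\colon\R^d\to[1,\infty)$, infinitely differentiable outside the segment $[-e_1,e_1]$, such that
\[
\limsup_{\lambda\to\infty}\big|\IP_{\lambda f}(\Cr(g))-\IP_{\lambda f}(\Cr(g_0))\big|=1 .
\]
\end{theorem}

The first ingredient of the proof is a local connection event whose probabilities for $g$ and $g_0$ differ by at least $\lambda^{-2/d-o(1)}$. It is based on $d+2$ random points confined to small sets, in such a way that the position of one of them decides between two combinatorial types. Reitzner and Sonnleitner \cite{RS} use this device to bound the variance of face numbers of random polytopes from below; we need a version for Delaunay graphs. The second ingredient is the amplification of small differences of probabilities by contact networks, due to Moore and Shannon \cite{MS}, with networks of Valiant \cite{Va} and of Dubiner and Zwick \cite{DZ}. The wires of the network are created by the density, and the subcritical medium between them serves as an insulator.

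\begin{remark}
The example uses the generality of \eqref{eq:BS}: the density is discontinuous along a segment, and $p<p_c(d)$. It makes no statement about constant density at $p=p_c(d)$.
\end{remark}

\begin{remark}
We need a network with $m$ edges whose reliability polynomial has a fixed point of slope $\alpha$ with $\alpha^d>m^2$. For $d\ge7$ a network with four edges suffices, and \cite{DZ} is used only for $d=6$. We do not decide the dimensions four and five.
\end{remark}

Section~\ref{sec:back} collects facts on the balls of $g$, on networks and on sparse subsets of $\Z^d$. Section~\ref{sec:main} reduces Theorem~\ref{thm:main} to a statement about a single intensity. Wires and contacts are constructed in Sections~\ref{sec:wires} and~\ref{sec:contact}, and they are assembled in Section~\ref{sec:circuit}.

\section{Background material}\label{sec:back}

We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the maximum norm. Diameters refer to the latter. The constants $c,C>0$ do not depend on the intensity and may change between occurrences.

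\subsection{Balls of the conformal metric}\label{sec:balls}

Let $\lambda=L^d$ and dilate space by $L$. On $B(0,3L)$ the metrics $g_0$ and $g$ become, up to a constant factor, $e^{2\e x_1}|dx|^2$ with $\e=0$ and $\e=1/L$, respectively. For $z=(z_1,z')\in\R\times\R^{d-1}$ put $\Phi_0(z)=|z|^2$ and
\begin{equation}\label{eq:Phi}
\Phi_\e(z)=\frac2{\e^2}\log\frac{\cosh(\e z_1)}{\cos(\e|z'|)}
=|z|^2+\frac{\e^2}6\big(|z'|^4-z_1^4\big)+O(\e^4|z|^6),
\end{equation}
where the expansion holds for $\e|z|\le1$, and $\Phi_\e=\infty$ if $\e|z'|\ge\pi/2$. This function is convex in $z$, and smooth in $(z,\e^2)$ where it is finite. An \emph{$\e$-ball} of radius $\rho$ is a translate of $\{\Phi_\e\le\rho^2\}$.

\begin{lemma}\label{lem:balls}
Let $L$ be large and $\e=1/L$. Among the sets of diameter at most $\sqrt L$ which meet $B(0,2L)$, the geodesic balls of the dilated metric $g$ are exactly the $\e$-balls.
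\end{lemma}

\begin{proof}
Fix a center $y$. The map $F(x)=\e^{-1}\exp(\e x_1+i\e|x'-y'|)$ into the complex plane does not increase lengths measured in $e^{2\e x_1}|dx|^2$. It preserves them on each half-plane bounded by $y+\R e_1$. For $|x-y|=O(\sqrt L)$, the segment from $F(y)$ to $F(x)$ lifts to such a half-plane, and curves leaving $B(0,3L)$ are longer. Hence the distance between $x$ and $y$ is $|F(x)-F(y)|$. With $z=x-y$ and $\kappa=(1-\e^2t^2)^{1/2}$, this distance is at most $e^{\e y_1}t$ if and only if
\[
\cos(\e|z'|)\ge\kappa\cosh(\e z_1-\log\kappa).
\]
This describes the $\e$-ball with center $y+\e^{-1}(\log\kappa)e_1$ and squared radius $-2\e^{-2}\log\kappa$. The correspondence of centers and radii is invertible.
\end{proof}

We only use radii $\rho\le\sqrt L$. For large $L$, an $\e$-ball of radius $\rho$ is contained in the concentric Euclidean ball of radius $2\rho$, and its interior contains the one of radius $\rho/2$. By convexity, for each of its points $x$ and each $0<t\le\rho$,
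\begin{equation}\label{eq:fat}
\text{its interior contains a ball $B(y,t/2)$ with $|y-x|\le2t$.}
\end{equation}

A \emph{witness} for two points of a configuration is an $\e$-ball which has both on its boundary and no point of the configuration in its interior. It is \emph{strict} if it contains no further point at all.

\begin{lemma}\label{lem:stable}
Let finite labelled configurations $X_n$ converge to a configuration $X$ of distinct points, and let $\e_n\to0$.
\begin{enumerate}
\item[(a)] If a pair has a strict Euclidean witness $B$ in $X$, then for large $n$ it has strict $\e_n$-witnesses in $X_n$ which converge to $B$.
\item[(b)] If a pair has $\e_n$-witnesses of bounded radius in $X_n$, then a subsequence of them converges to a Euclidean witness in $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both claims follow from the locally uniform convergence $\Phi_\e\to\Phi_0$. For (a), let $x_n,\tilde x_n$ be the pair, with limits $x,\tilde x$. Apply the intermediate value theorem to $y\mapsto\Phi_{\e_n}(x_n-y)-\Phi_{\e_n}(\tilde x_n-y)$ on an arbitrarily short segment in direction $x-\tilde x$ through the center of $B$.
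\end{proof}

\subsection{Contact networks}

A \emph{network} $H$ is a finite undirected loopless multigraph with two distinct terminals. Its reliability $\varphi_H(x)$ is the probability that the terminals are connected when the edges are retained independently with probability $x$. Substituting a copy of $H'$ for each edge of $H$ gives the reliability $\varphi_H\circ\varphi_{H'}$. The Efron--Stein inequality and Russo's formula yield the inequality of Moore and Shannon \cite{MS},
\begin{equation}\label{eq:MS}
\varphi_H(x)(1-\varphi_H(x))\le x(1-x)\varphi_H'(x).
\end{equation}
Thus a nonconstant $\varphi_H$ has slope at least one if both argument and value are expressed in the coordinate $\log\frac x{1-x}$.

A \emph{ladder} is obtained from a single edge by repeatedly adding an edge in series or in parallel. These operations act on the reliability as $y\mapsto xy$ and $y\mapsto x+(1-x)y$, and the two images of $[0,1]$ cover $[0,1]$. So, for given $x$, every number in $[0,1]$ is within $\max(x,1-x)^k$ of the reliability of some ladder with $k+1$ edges.

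\begin{lemma}\label{lem:fixed}
For $d\ge6$ there are a network $H$ with $m$ edges and a fixed point $x_*\in(0,1)$ of $\varphi_H$ such that $\alpha=\varphi_H'(x_*)$ satisfies $\alpha^d>m^2$.
\end{lemma}

\begin{proof}
For $d\ge7$ take two parallel paths of length two, as in \cite{Va}. Then $\varphi_H(x)=2x^2-x^4$, $x_*=(\sqrt5-1)/2$ and $\alpha=6-2\sqrt5>\frac32$, while $(\frac32)^7>16$.

For $d=6$ we use the following result of Dubiner and Zwick \cite{DZ} on monotone read-once contact networks: there are networks with $O(j^{2.99})$ edges whose reliability satisfies $\varphi(\frac12-\frac1j)\le\frac14$ and $\varphi(\frac12+\frac1j)\ge\frac34$. By the mean value theorem, some $x_0$ with $|x_0-\frac12|\le\frac1j$ has $\varphi(x_0)\in[\frac14,\frac34]$ and $\varphi'(x_0)\ge j/4$.

Let $j$ be large. If $\varphi(x_0)\ge x_0$, add in series a ladder with $j+1$ edges whose reliability at $x_0$ approximates $x_0/\varphi(x_0)$. Otherwise, add in parallel one whose failure probability approximates $(1-x_0)/(1-\varphi(x_0))$. Both ratios are at least $0.6$. The resulting network $H$ has $m=O(j^{2.99})$ edges, and
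\[
|\varphi_H(x_0)-x_0|\le(2/3)^j,\qquad \varphi_H'(x_0)\ge j/8,\qquad |\varphi_H''|\le m^2.
\]
It therefore has a fixed point within $(2/3)^j$ of $x_0$ with slope at least $j/10$. Finally, $(j/10)^6>m^2$ for large $j$.
\end{proof}

We have to draw networks in little space. A subset of $\Z^d$ is \emph{connected} if it is so for steps of Euclidean length one, and \emph{$*$-connected} if it is so for steps of maximum norm one. Put $\one=(1,\dots,1)$. A \emph{layout} of size $n$ consists of pairwise disjoint connected subsets of $\{1,\dots,n\}^d$, called \emph{wires}, one for each vertex, and pairwise disjoint cubes $z_e+\{0,1\}^d\subset\{1,\dots,n\}^d$, one for each edge $e$, with the following properties.
\begin{itemize}
\item The corners $\one$ and $n\one$ lie in the wires of the two terminals.
\item The points $z_e$ and $z_e+\one$ lie in the wires of the two ends of $e$, and the other points of $z_e+\{0,1\}^d$ lie in no wire.
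\item No other pair of points from different wires is at distance one in the maximum norm.
\end{itemize}
The terminal wires can be continued into the orthants $\one-\Z_{\ge0}^d$ and $n\one+\Z_{\ge0}^d$ without violating the last condition. In particular, a layout can be enlarged to any greater size.

\begin{lemma}\label{lem:layout}
Let $H'$ have a layout of size $n$. Adding an edge in series or in parallel gives a network with a layout of size at most $n+C$. If $H$ has at most $b^d$ edges, then substituting $H'$ for every edge of $H$ gives a network with a layout of size at most $bn+C$. The constants do not depend on $H'$ or $n$.
\end{lemma}

\begin{proof}
We begin with the second claim. Assign distinct cubes $\prod_{k}[2i_k-1,2i_k]$, $1\le i_k\le b$, to the edges of $H$. Assign the lowest and the highest corner of each cube to the two ends of its edge, and the corresponding corners of $[0,2b+1]^d$ to the terminals. Since $d\ge3$, the corners assigned to each vertex can be joined by a polygonal tree in the large cube so that these trees are disjoint, meet the small cubes only in the assigned corners, and leave them along the outward diagonal.

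Approximate this picture on a sufficiently fine grid of mesh $1/n_0$, which depends only on $H$ and $b$. We may assume $n\ge n_0$. In each coordinate, repeat a layer of the grid in the middle of each interval $[2i-1,2i]$ until the interval has $n$ layers. The trees remain connected and separated. Inserting the layout of $H'$ into each assigned cube gives a layout of size $bn+(b+1)n_0$.

For the first claim take $b=2$ and the cubes $[1,2]^d$ and $[3,4]^d$, and stretch only the interval $[1,2]$. The second cube receives the single edge, which has a layout of every size at least two.
\end{proof}

\begin{lemma}\label{lem:amplify}
Let $d\ge6$. There is $\gamma>0$ with the following property. If $\pi_-,\pi_+\in[c,1-c]$ depend on $L$ and $\pi_+-\pi_-\ge L^{-2-o(1)}$, then for large $L$ there are networks $H_L$ with layouts of size at most $L^{1-\gamma}$ such that $\varphi_{H_L}(\pi_-)\to0$ and $\varphi_{H_L}(\pi_+)\to1$.
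\end{lemma}

\begin{proof}
Take $H$ from Lemma~\ref{lem:fixed}. After replacing it by an iterate, we may assume that $b=\lceil m^{1/d}\rceil$ satisfies $b^2<\alpha$. Fix $\alpha'\in(b^2,\alpha)$ and put $\delta=\min(\pi_+-\pi_-,L^{-2})$.

Choose a ladder with $O(\log L)$ edges whose reliability at $(\pi_-+\pi_+)/2$ is within $L^{-3}$ of $x_*$. By \eqref{eq:MS}, its values at $\pi_-$ and $\pi_+$ lie on opposite sides of $x_*$, at distance at least $\delta$ in the coordinate $\log\frac x{1-x}$. In this coordinate $\varphi_H$ has slope at least $\alpha'$ near $x_*$ and at least one everywhere. It thus turns a distance $t$ from $x_*$ into at least $\min(\alpha't,t+c)$.

Hence we may substitute the ladder into the $k$-th iterate of $H$, where
\[
k=\lceil\log(1/\delta)/\log\alpha'\rceil+\lceil\log\log L\rceil .
\]
By Lemma~\ref{lem:layout}, the result has a layout of size $O(b^k\log L)=L^{2\log b/\log\alpha'+o(1)}$, and $2\log b<\log\alpha'$.
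\end{proof}

\subsection{Sparse subsets of the lattice}

We recall two standard tools of renormalization.

\begin{lemma}\label{lem:peierls}
For all $\theta>0$ and $D\ge1$ there is $\zeta>0$ such that the following holds. Suppose that each vertex of $\Z^d$ is marked with probability at most $\zeta$. Suppose also that the marks are independent on every independent set of some graph of maximal degree $D$. Then a given vertex lies in a $*$-connected set of $k$ vertices, at least half of them marked, with probability at most $\theta^k$.
\end{lemma}

\begin{proof}
There are at most $C^k$ choices for the set and its marked part, and the latter contains an independent set of at least $k/(2D+2)$ vertices.
\end{proof}

\begin{lemma}\label{lem:box}
Let the vertices of a box $Q\subset\Z^d$ with sides at least $10r$, $r\ge1$, be good or bad. Suppose that all $*$-connected bad sets have diameter at most $r$. Then one connected component of the good vertices, called the main component, meets every $*$-connected subset of $Q$ of diameter greater than $r$.
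\end{lemma}

\begin{proof}
Replace vertices by closed unit cubes. For each component $A$ of the union of the bad cubes, exactly one component of $Q\setminus A$ is not contained in the bounding box of $A$. Let $\tilde A$ be its complement in $Q$. The sets $\tilde A$ are unions of closed cubes, and any two are nested or disjoint. So a $*$-connected set of diameter greater than $r$ has a vertex outside all of them.

Two such vertices are not separated by any single $A$. By the Phragm\'en--Brouwer property of a box, finitely many disjoint closed sets separate two points only if one of them does. The two vertices therefore lie in the same good component.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

Fix $d\ge6$ and $0<p<p_c(d)$. The construction for a single intensity is summarized in the next statement.

\begin{proposition}\label{pro:single}
There is $C_0>0$, depending only on $d$ and $p$, with the following property. Let $J=[-e_1,e_1]+te_2$ with $0<t\le\frac18$. Let $f_0\ge1$ be smooth, and equal to one near $J$ and outside a compact set. Then there are functions $h_L\colon\R^d\to[0,C_0]$, supported within distance $o(1)$ of $J$, such that
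\[
\big|\IP_{L^d(f_0+h_L)}(\Cr(g))-\IP_{L^d(f_0+h_L)}(\Cr(g_0))\big|\to1\qquad\text{as }L\to\infty .
\]
\end{proposition}

We first deduce the theorem by superposing these functions for rapidly growing $L$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The total variation distance between two Poisson processes is at most the $L^1$-distance between their intensities. By mollifying, we may therefore take the functions $h_L$ to be smooth.

Let $U_k$ be the open $2^{-k-4}$-neighborhood of $[-e_1,e_1]+2^{-k-2}e_2$, $k\ge1$. These sets are pairwise disjoint. Put $\lambda_0=1$ and apply Proposition~\ref{pro:single} successively with $f_0=1+\sum_{j<k}h^{(j)}$. We obtain $\lambda_k\ge2\lambda_{k-1}$ and smooth functions $0\le h^{(k)}\le C_0$, supported in $U_k$, such that $\lambda_{k-1}\int h^{(k)}\le2^{-k}$ and such that the two crossing probabilities differ by at least $1-2^{-k}$ at intensity $\lambda_k(1+\sum_{j\le k}h^{(j)})$.

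The function $f=1+\sum_kh^{(k)}$ takes values in $[1,1+C_0]$ and is smooth outside $[-e_1,e_1]$. Since $\lambda_k\sum_{j>k}\int h^{(j)}\le2^{-k}$, the crossing probabilities at intensity $\lambda_kf$ differ by at least $1-3\cdot2^{-k}$.
\end{proof}

The remaining sections prove Proposition~\ref{pro:single}. We work in the dilated coordinates of Section~\ref{sec:balls}, with $L$ large and $\e\in\{0,1/L\}$. Put
\[
r=\lceil(\log L)^2\rceil,\qquad w=1000r .
\]
With a constant $R$ chosen below, two points are called \emph{adjacent} if they have a witness of radius at most $4rR$. This relation is invariant under translations for both values of $\e$. An \emph{open path} is a sequence of consecutively adjacent open points, also regarded as a polygonal curve.

\section{Construction of the wires}\label{sec:wires}

The Poisson process of intensity $f_0(x/L)$ will be called the \emph{background}. We add points to it along thin chains. The construction rests on the well-known fact that points on two skew segments can be completely joined in the Delaunay graph, see for instance \cite{Er}.

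Let $s>0$ be such that $R/s$ is a large even integer, and call the elements of $s\Z^d$ \emph{sites}. Give a site $z$ the direction $v_z=e_1+e_2+e_3$ or $v_z=e_4+e_5+e_6$, according as the coordinate sum of $z/s$ is even or odd. For sites $z,\tilde z$ at distance $s$ there is a point $y$, in the relative interior of the common facet of their Voronoi cubes, such that
\[
\langle v_z,y-z\rangle=\langle v_{\tilde z},y-\tilde z\rangle=0.
\]
Indeed, for $z=0$ and $\tilde z=se_1$, $se_4$ or $se_i$ with $i>6$, take $y/s$ to be
\[
\tfrac12e_1-\tfrac14(e_2+e_3),\qquad\tfrac12e_4+\tfrac14(e_5+e_6)\qquad\text{or}\qquad\tfrac12e_i,
\]
respectively. The other cases follow by symmetry. Fix a closed ball $N_{z\tilde z}\subset B(z,2s)$ with center $y$ which has $z,\tilde z$ in its interior and contains no other site. We make these choices $2s\Z^d$-periodic.

Let $x=z+tv_z$ and $\tilde x=\tilde z+\tilde tv_{\tilde z}$ with $|t|,|\tilde t|\le\ell$. The vectors $v_z,v_{\tilde z},z-\tilde z$ are linearly independent. So, for small $\ell$, the linear equations
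\[
\langle v_z,y'-x\rangle=\langle v_{\tilde z},y'-\tilde x\rangle=0,\qquad|y'-x|^2=|y'-\tilde x|^2
\]
have a solution $y'$ close to $y$. Consequently,
\begin{equation}\label{eq:tangent}
\text{some ball inside $\operatorname{int}N_{z\tilde z}$ meets $z+\R v_z$ only in $x$ and $\tilde z+\R v_{\tilde z}$ only in $\tilde x$.}
\end{equation}

A \emph{hub} at $z$ is a thin solid cylinder around the segment $z+[-\ell,\ell]v_z$, carrying an additional homogeneous Poisson process with $\nu$ points on average. It is so small that it lies in $B(z,s/10)$ and meets only those balls $N$ which contain $z$. To \emph{equip} an edge $[v,\tilde v]$ of $\Z^d$ means to place a hub at each site of $[Rv,R\tilde v]$, with at most one hub per site. Consecutive sites $z,\tilde z$ on an equipped edge form a \emph{link}.

The link is \emph{intact} if both hubs have an open point, $N_{z\tilde z}$ contains no background point, and every pair of points, one from each hub, has a witness in $N_{z\tilde z}$ with respect to the points of these two hubs. All open hub points along a chain of intact links are connected by open paths. This remains so if further points are added outside the balls $N$.

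Suppose that some edges are equipped, and that $f_0(x/L)=1$ within distance $R$ of all hubs. A vertex $v\in\Z^d$ is \emph{regular} if the following conditions hold for $C_v=Rv+[-10R,10R]^d$.
\begin{itemize}
\item[(R1)] Every Euclidean ball of radius $R/1000$ with center in $C_v$ contains a background point.
\item[(R2)] For the background alone, and witnesses of radius at most $R$, there is no open path in $C_v$ of diameter at least $R/10$.
\item[(R3)] All links in $C_v$ are intact.
\end{itemize}
These conditions depend only on the points in $Rv+[-20R,20R]^d$.

\begin{lemma}\label{lem:regular}
For every $\zeta>0$ one can choose $R,s,\ell,\nu$ and the thickness of the hubs, depending only on $d,p,\zeta$, so that for large $L$ every vertex is regular with probability at least $1-\zeta$.
\end{lemma}

\begin{proof}
First let $\e=0$ and let the background have intensity one. The probability that (R1) fails tends to zero as $R\to\infty$. A unit cube is covered by open cells with positive probability. Thus \eqref{eq:DRT} and the Harris--FKG inequality show that open cells connect it to distance $n$ with probability at most $Ce^{-cn}$. So (R2) fails with probability at most $CR^de^{-cR}$. By scaling, we can fix $R$ such that the two failure probabilities have sum at most $\zeta/8$ for every constant intensity $\kappa\ge1$.

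For fixed $\kappa$, Lemma~\ref{lem:stable}(b) and Fatou's lemma give the bound $\zeta/4$ for all small $\e$. For large $L$, the actual background in $Rv+[-20R,20R]^d$ is within $\zeta/4$ in total variation of a homogeneous one, with $\kappa$ taken from a fixed finite subset of $[1,\max f_0]$. Hence (R1) and (R2) hold with probability at least $1-\zeta/2$.

There are at most $CR/s$ links in $C_v$, with $C$ depending only on $d$. Their balls $N$ contain a background point with probability at most $CRs^{d-1}$. Choose $s$ to make this at most $\zeta/6$, then $\ell$ as above, and then $\nu$ with $C(R/s)e^{-p\nu}\le\zeta/6$.

The projections of the points of a hub to its axis are almost surely distinct, and their law does not depend on the thickness. For the projected points, \eqref{eq:tangent} provides strict witnesses. By Lemma~\ref{lem:stable}(a), the probability that a required witness is missing tends to zero as the thickness and $\e$ tend to zero. We fix the thickness so that it is at most $\zeta/6$ for all small $\e$.
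\end{proof}

We fix $\zeta$, depending only on $d$, small enough for the two applications of Lemma~\ref{lem:peierls} below. We also take $s$ so small that $B(0,2s)$ has volume at most $\frac1{16}$.

The \emph{trace} of a path is the set of all $v\in\Z^d$ for which it meets $R(v+[-\frac12,\frac12]^d)$. This set is $*$-connected. A \emph{free path} is an open path whose points, except possibly its ends, belong to the background.

\begin{lemma}\label{lem:free}
Whatever points are added to the background, a witness meeting $Rv+[-9R,9R]^d$ for a regular $v$ has diameter less than $R/100$. Moreover, the trace of a free path of diameter at least $R/2$ contains no regular vertex.
\end{lemma}

\begin{proof}
By (R1) and \eqref{eq:fat}, such a witness has radius less than $R/500$. This proves the first claim.

Suppose that the free path passes through $y$ with $\|y-Rv\|\le R/2$, where $v$ is regular. In one of the two directions it reaches distance $R/4$ from $y$, using steps shorter than $R/100$. It thus contains a path of background points in $C_v$ of diameter at least $R/10$. Witnesses remain witnesses when the added points are removed, so this contradicts (R2).
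\end{proof}

\section{A lower bound on the bias of a contact}\label{sec:contact}

Let $Q_+=[0,w]^d$ and $Q_-=-Q_+$. Equip all edges in these two cubes except those incident to the origin, and let the background have intensity one. Denote by $K$ the event that an open path in $\{\|x\|\le3wR/4\}$ joins a hub point of $Q_+$ to a hub point of $Q_-$, both of maximum norm at least $wR/2$. This event depends only on the points in $\{\|x\|\le(w-1)R\}$.

Between the two cubes we place a switch. Choose $0<\eta<s/100$ such that the $5\eta$-neighborhood of $[-Re_1,Re_1]$ has volume at most $\frac18$, and put $B_0=B(0,5\eta)$. The \emph{reference configuration} consists of the following parts.
\begin{itemize}
\item The \emph{core} is formed by $a_\pm=\pm\eta e_1$ and the vertices $q_1,\dots,q_d$ of a regular simplex inscribed in $e_1^\perp\cap\partial B(0,\eta)$.
\item The \emph{cage} is a finite $\eta/100$-dense subset of $\partial B(0,3\eta)$ which avoids the axis $\R e_1$.
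\item The two \emph{leads} are sets of equally spaced points on the segments $\pm[\eta,R-s]e_1$, including the endpoints. Their spacing is less than a tenth of the distance from the axis to the cage and to the $q_i$.
\end{itemize}
Thus $a_\pm$ also belong to the leads. We perturb the points outside the core slightly, so that any $d+1$ points are affinely independent and the core is the only cospherical set of $d+2$ points.

Around each point other than $a_-$ we put a cube of side $\sigma'$. For $a_-$ we use the three boxes
\[
\big(-\eta+2j\sigma+[-\sigma,\sigma]\big)\times[-\sigma',\sigma']^{d-1},\qquad j=-1,0,1 .
\]
Here $\sigma$ is sufficiently small, and $\sigma'$ is sufficiently small in terms of $\sigma$. List all these boxes as $B_1,\dots,B_k$. None of them depends on $L$.

The sets $B_i$ avoid the balls $N$ of all links. Indeed, a link near the positive lead has first coordinates at least $R$. The point of $[0,R-s]e_1$ nearest to the center of its ball $N$ is then $(R-s)e_1$, which is a site outside $N$. The negative lead is symmetric.

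For $\mathbf t\in[1,2]^{k+1}$, add independent Poisson processes of intensity $t_0-1$ on $B_0$ and of intensity $t_i$ on $B_i$, $i\ge1$. Their points are the \emph{switch points}. Let $\pi_\e(\mathbf t)$ be the resulting probability of $K$.

\begin{proposition}\label{pro:bias}
There is $\mathbf t=\mathbf t(L)\in[1,2]^{k+1}$ such that $\pi_0(\mathbf t),\pi_{1/L}(\mathbf t)\in[c,1-c]$ and
\[
|\pi_{1/L}(\mathbf t)-\pi_0(\mathbf t)|\ge L^{-2-o(1)}.
\]
\end{proposition}

The change of metric affects many adjacencies, and their contributions to $\pi_\e$ might cancel. We exclude this by first conditioning on the numbers of points. Let $n_0$ be the number of background points in $B_0$ plus the number of points of the process added on $B_0$. For $i\ge1$ let $n_i$ be the number of points of the process added on $B_i$. These are independent Poisson variables with means $t_i\operatorname{vol}(B_i)$.

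We say that $\mathbf n=(n_0,\dots,n_k)$ has \emph{type} $j\in\{-1,0,1\}$ if it vanishes for $B_0$ and for the two boxes of $a_-$ other than the $j$-th, and equals one otherwise. In this case the switch points are labelled by the reference configuration.

\begin{lemma}\label{lem:switch}
For configurations of the three types, the following holds if $L$ is large.
\begin{enumerate}
\item[(a)] Moving the core points within their boxes, or changing the type, affects no adjacency other than that of $a_+a_-$.
\item[(b)] Except for $a_+a_-$, no two points of different leads have a witness of radius at most $R$.
\item[(c)] Whether $a_+$ and $a_-$ are adjacent depends only on the core points. The probability $\chi_{j,\e}$ of this event for type $j$ satisfies
\[
\chi_{-1,\e}=0,\qquad\chi_{1,\e}=1,\qquad\chi_{0,\e}-\chi_{0,0}\ge c\e^2 .
\]
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:pivotal}
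Given any of the three types, let $I_\e$ be the probability that $K$ occurs when the edge $a_+a_-$ is inserted and fails when it is deleted. Then $I_\e\ge c$.
\end{lemma}

We postpone the proofs of these lemmas.

\begin{proof}[Proof of Proposition~\ref{pro:bias}]
The positions of the core points are independent of all other positions and of all colors. By Lemma~\ref{lem:switch}, the conditional probability of $K$ for type $j$ is therefore $A_\e+\chi_{j,\e}I_\e$, where $A_\e$ and $I_\e$ do not depend on $j$. It is at least $c$ for $j=1$ and at most $1-c$ for $j=-1$. Each type has probability bounded below, so $\pi_\e(\mathbf t)\in[c,1-c]$ for all $\mathbf t$.

Now let $\e=1/L$. Let $\Delta(\mathbf n)$ be the conditional probability of $K$ given $\mathbf n$ for this $\e$, minus the one for $\e=0$. It does not depend on $\mathbf t$. For its values $\Delta_j$ at the three types we find
\[
\Delta_0-(1-\chi_{0,0})\Delta_{-1}-\chi_{0,0}\Delta_1=(\chi_{0,\e}-\chi_{0,0})I_\e\ge cL^{-2}.
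\]
Hence one of three fixed coefficients of the power series
\[
G(\mathbf t)=e^{\sum_it_i\operatorname{vol}(B_i)}\big(\pi_\e(\mathbf t)-\pi_0(\mathbf t)\big)
=\sum_{\mathbf n}\Delta(\mathbf n)\prod_{i=0}^k\frac{(t_i\operatorname{vol}(B_i))^{n_i}}{n_i!}
\]
has absolute value at least $cL^{-2}$.

Since $|\Delta(\mathbf n)|\le1$, the terms of total degree greater than $D$ contribute at most $C^D/D!$ on $[1,2]^{k+1}$. Lagrange interpolation at equally spaced nodes bounds each coefficient of a polynomial of degree at most $D$ by $C^D$ times its supremum on this cube. For $D\ge k$ we obtain
\[
cL^{-2}\le C^D\Big(\sup_{[1,2]^{k+1}}|G|+\frac1{D!}\Big).
\]
With $D=\lceil3\log L/\log\log L\rceil$ we have $C^D=L^{o(1)}$ and $D!=L^{3+o(1)}$. Thus $\sup|G|\ge L^{-2-o(1)}$, which proves the proposition.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:switch}]
Suppose that an $\e$-ball meets both $B(0,2\eta)$ and the complement of $B(0,4\eta)$. Apply \eqref{eq:fat} with $t=\eta/10$ at a point of each of these sets. By convexity, its interior contains a ball of radius $\eta/20$ centered on $\partial B(0,3\eta)$, and thus a cage point. So every witness which meets a box of the core lies in $B(0,4\eta)$. Recall that all points in $B_0$ are labelled.

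(a) If the claim fails, then it fails along a sequence of shrinking boxes with $\e\to0$. Each time, some pair other than $a_+a_-$ is adjacent for one position of the core but not for a second one. Its witness must meet a box of the core. Along a subsequence, the pair is therefore a fixed labelled pair, and by Lemma~\ref{lem:stable}(b) it has a Euclidean witness in $B(0,4\eta)$ for the reference configuration.

The points on the boundary of this witness are affinely independent or form the core. The convex hull of the core is a bipyramid over a simplex, in which all pairs except $a_+a_-$ are edges. In both cases, some affine function vanishes on the pair and is positive on the other boundary points. Adding a small multiple of it to the equation of the sphere gives a strict witness in the interior of $B_0$. By Lemma~\ref{lem:stable}(a), the pair is eventually adjacent for the second position as well, a contradiction.

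(b) Before the perturbation, $a_+$ or $a_-$ lies strictly between any such pair, so there is no Euclidean witness. By Lemma~\ref{lem:stable}(b), the claim holds if the perturbation, the boxes and $\e$ are small.

(c) In the reference configuration, a witness for $a_+a_-$ has its center $y$ in $e_1^\perp$ and satisfies $\langle y,q_i\rangle\le0$ for all $i$. Hence it is $B(0,\eta)$. By compactness, every witness in our configurations is close to this ball, and only the core matters. Consider
\[
\xi_i(y)=\Phi_\e(q_i-y)-\Phi_\e(a_+-y),\qquad\Psi(y)=\Phi_\e(a_--y)-\Phi_\e(a_+-y).
\]
A point $y$ near the origin is the center of a witness if and only if $\Psi(y)=0$ and all $\xi_i(y)\ge0$.

For the reference positions and $\e=0$, the $\xi_i$ are linear coordinates on $\R^d$ and $\Psi=\frac2d\sum_i\xi_i$. For nearby positions and small $\e$, they are still coordinates on a fixed neighborhood of the origin, and $\partial\Psi/\partial\xi_i\ge1/d$. Therefore $a_+$ and $a_-$ are adjacent if and only if $\Psi\le0$ at the point where all $\xi_i$ vanish. By the implicit function theorem, this says that the first coordinate of $a_-$ is at least $\beta$, where $\beta$ is a smooth function of $\e^2$ and the remaining coordinates of the core.

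Put these remaining coordinates at their reference values. By \eqref{eq:Phi}, the $\e$-ball through $a_+,q_1,\dots,q_d$ has center $y_1e_1$, where
\[
\eta^2-2\eta y_1-\tfrac16\e^2\eta^4=\eta^2+\tfrac16\e^2\eta^4+O(\e^4).
\]
Since $\Phi_\e$ is even in $z_1$, we get
\[
\beta=2y_1-\eta=-\eta-\tfrac13\eta^3\e^2+O(\e^4).
\]
For small $\sigma'$ and $\e$, it follows that $|\beta+\eta|<\sigma$ and $\partial\beta/\partial(\e^2)\le-\eta^3/4$ throughout the boxes. This gives $\chi_{-1,\e}=0$, $\chi_{1,\e}=1$ and $\chi_{0,\e}-\chi_{0,0}\ge\eta^3\e^2/(8\sigma)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pivotal}]
Start with the unconditioned background and hubs. Let $E$ be the event that, for each $v$, every $*$-connected set of irregular vertices containing $v$ has at most $\|v\|/4$ elements. In particular, all vertices with $\|v\|<4$ are then regular. Lemmas~\ref{lem:peierls} and~\ref{lem:regular} give
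\[
\IP(E^c)\le\sum_{v\in\Z^d}\theta^{\lfloor\|v\|/4\rfloor+1}\le\tfrac14
\]
for a sufficiently small $\theta$.

With probability at least $\frac14$, three things happen: $E$ occurs, the background avoids the balls $B(\pm Re_1,2s)$ and the $5\eta$-neighborhood of $[-Re_1,Re_1]$, and $B(0,2R)$ contains at most $C$ points. This event is preserved if we close all background points and open all hub points in $B(0,2R)$. So it occurs together with this coloring with probability at least $\frac14\min(p,1-p)^C$. Conditioning the background to avoid $B_0$ only increases that probability. Finally, we require the leads to be open and the other switch points to be closed, which costs a constant factor. We claim that $a_+a_-$ is then pivotal.

For $y\in[\eta e_1,Re_1]$, every point $x$ minimizing $\Phi_\e(x-y)$ belongs to the positive lead or to the hub at $Re_1$. Two minimizers for the same $y$ are adjacent. Moving $y$ along the segment, we obtain an open path from $a_+$ to that hub.

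Next, a connected set of regular vertices joins the origin to $\{\|v\|=w/2+1\}$ within the quadrant spanned by $e_1,e_2$. Otherwise planar duality would give an irregular $*$-connected set meeting both axes, contrary to $E$. We may start at $e_1$ and avoid the origin, since all nearby vertices are regular. The links along this route are intact. The same argument applies in $Q_-$, so $K$ occurs when $a_+a_-$ is inserted.

Suppose that $K$ also occurs without this edge. Then there is a free path from a point of the positive lead or a hub of $Q_+$ to a point of the negative lead or a hub of $Q_-$. By Lemma~\ref{lem:free}, all neighbors of a lead point are within distance $R/100$. They include no open background point and no hub point of the opposite cube. By Lemma~\ref{lem:switch}(b), they include no point of the other lead either.

Both ends are therefore hub points. Sites $z_\pm$ of hubs of $Q_\pm$ satisfy $\|z_+-z_-\|\ge\|z_+\|\ge R$. So the trace of the path is irregular by Lemma~\ref{lem:free}, and it has at least $\max(1,\|v\|-1)$ elements, where $v$ is its first vertex. This contradicts $E$.
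\end{proof}

\section{Assembling the network}\label{sec:circuit}

\begin{proof}[Proof of Proposition~\ref{pro:single}]
Take $\mathbf t$ from Proposition~\ref{pro:bias}, and let $\pi_-<\pi_+$ be the two numbers $\pi_0(\mathbf t)$ and $\pi_{1/L}(\mathbf t)$. Let $H_L$ be the network of Lemma~\ref{lem:amplify}.

Replace each point $z$ of its wires by the \emph{block} $w(z+[0,1]^d)$, which occupies the region $Rw(z+[0,1]^d)$. The whole layout then has diameter at most $RwL^{1-\gamma}=o(L)$. Translate it by a vector of $Rw\Z^d$ to the middle of $LJ$. Extend the terminal wires by straight rows of blocks in the directions $-e_1$ and $e_1$, up to the ends of $LJ$. Their last blocks occupy regions in $LS_1$ and $LS_2$.

For each edge $e$ of $H_L$, two blocks meet in a common corner, which we call the \emph{junction} of $e$. Equip all edges of $\Z^d$ which lie in a block and are not incident to a junction. At each junction add a translate of the switch with intensities $\mathbf t$. In the original coordinates, the added intensity has the form $L^dh_L$. The function $h_L$ is supported within distance $o(1)$ of $J$, and it is bounded by a constant $C_0$ depending only on $d$ and $p$.

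Let $K_e$ be the translate of $K$ to the junction of $e$. The open cubes of side $2w$ centered at the junctions are disjoint. The events $K_e$ are thus independent, and each has probability $\pi_\e(\mathbf t)$. By Lemma~\ref{lem:amplify}, it suffices to prove the following for both values of $\e$: with probability tending to one, the crossing occurs if and only if the edges $e$ for which $K_e$ holds connect the terminals of $H_L$.

\medskip\noindent
\emph{The typical event.} Call junctions and irregular vertices \emph{bad}. A vertex at distance less than $w$ from a junction in the maximum norm is also called bad if one of its images under coordinate reflections about that junction is irregular. All other vertices are \emph{good}.

Apart from the junctions, each vertex is bad with probability at most $2^d\zeta$, and the dependency graph has degree bounded in terms of $d$. A $*$-connected set of $r$ vertices contains at most one junction. By Lemma~\ref{lem:peierls}, with probability at least $1-CL^d2^{-r}\to1$, every $*$-connected bad set meeting $B(0,3L/R)$ has diameter at most $r$. We assume this from now on.

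Every $\e$-ball of radius $4rR$ meeting $B(0,2L)$ then has a background point in its interior. Otherwise a row of more than $r+1$ vertices would violate (R1). An empty geodesic ball with a point $x$ on its boundary can be shrunk by moving its center along a shortest geodesic towards $x$. Together with Lemma~\ref{lem:balls}, this shows that two points in $B(0,2L)$ are adjacent if and only if their Voronoi cells intersect. Moreover, by Lemma~\ref{lem:free},
\begin{equation}\label{eq:short}
\text{every free path in $B(0,2L)$ has diameter at most $2rR$.}
\end{equation}

\medskip\noindent
\emph{A crossing gives a path in the network.} Call a hub point \emph{outer} if its distance, in the maximum norm, from $Rv$ is at least $wR/2$ for every junction $v$. By \eqref{eq:short}, a crossing contains outer points, the first in the wire of one terminal and the last in the wire of the other.

Consider two successive outer points of the crossing which lie in different wires. They are more than $2rR$ apart, because different wires come close only at junctions. So there are hub or switch points between them. By \eqref{eq:short}, these all lie near the junction of a single edge $e$, and this part of the crossing stays within distance $(w/2+2r)R$ of it. Thus $e$ joins the two wires and $K_e$ occurs. Following the crossing, we obtain the required path in $H_L$.

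\medskip\noindent
\emph{A path in the network gives a crossing.} Apply Lemma~\ref{lem:box} to each block and to each union of two blocks with a common facet. It shows that the main components of all blocks of one wire are joined by good vertices of that wire. The edges between these vertices are equipped, and their links are intact. Hence their open hub points belong to a single open cluster, which we call the cluster of the wire. The clusters of the terminal wires have points in $LS_1$ and $LS_2$.

It remains to show that a path realizing $K_e$ belongs to the clusters of both wires. Move the junction to the origin. By symmetry, it suffices to treat $Q_+$. Follow the path from its end in $Q_+$ until it first reaches maximum norm $wR/4$. By \eqref{eq:short}, every point of this initial part is a background point or a hub point of $Q_+$.

Fold its trace into $Q_+$ by taking absolute values of all coordinates. The image is $*$-connected and has diameter at least $w/4-2>r$. It therefore contains a vertex $v$ of the main component of $Q_+$. Let $\tilde v$ be a vertex of the trace which is folded onto $v$. Since $v$ is good, $\tilde v$ is regular.

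Cut the whole path into free paths at its hub and switch points. By Lemma~\ref{lem:free}, the piece along which the initial part visits the cube of $\tilde v$ has diameter less than $R/2$. Its first point $x$ is thus an open hub point of $Q_+$ with $\|x-R\tilde v\|\le R$. It follows that $\|v-\tilde v\|\le2$. All links in $C_{\tilde v}$ are intact, so $x$ is connected to the open points of the hub at $Rv$. These belong to the cluster of the wire, and the proof is complete.
\end{proof}

\end{document}
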